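\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\reg}{\operatorname{reg}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Indices of volume-preserving homeomorphisms]{Fixed point indices of iterates of volume-preserving orientation-reversing homeomorphisms}
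\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37C25, 55M20; Secondary 37A05, 37E30.}
\keywords{Fixed point index, Dold's congruences, volume-preserving homeomorphism, periodic points}

\begin{abstract}
For $m\geq3$, we realize an arbitrary sequence obeying Dold's congruences as the indices of iterates of an orientation-reversing homeomorphism of $\R^m$ whose only periodic point is the origin. This solves a problem of Graff and Top\'or. Moreover, the homeomorphism preserves volume and is homogeneous, bi-Lipschitz and $C^\infty$ off the origin. For $m=3$ we show that in this statement $C^\infty$ cannot be replaced by real-analytic, and that the Lipschitz constant cannot be close to $1$. We also realize every such sequence by an ergodic volume-preserving homeomorphism of $S^m$ with exactly two periodic points.
\end{abstract}

\maketitle

\section{Introduction}

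Consider a homeomorphism $f$ of $\R^m$ which fixes the origin, and suppose that the origin is isolated in $\Fix(f^n)$ for all $n$. The fixed point indices $\ind(f^n,0)$ then form a sequence of integers (see \cite{JM} for index theory), which obeys the congruences discovered by Dold \cite{Dold}. A basic question is which properties of $f$ impose further conditions on this sequence.

Smoothness is one such property: Shub and Sullivan \cite{SS} proved that the sequence is bounded if $f$ is $C^1$. In the plane, being a homeomorphism is already very restrictive, as was shown by Brown \cite{Brown} when $f$ preserves orientation and by Bonino \cite{Bonino} when it reverses orientation. If a planar homeomorphism also preserves area, its indices are at most $1$ \cite{PS}.

For $m\geq3$, Babenko and Bogatyi \cite{BB} realized all sequences obeying Dold's congruences by orientation-preserving homeomorphisms, using periodic orbits that accumulate at the origin. Ruiz del Portal and Salazar \cite{RS} achieved the same with $\Per(f)=\{0\}$ and a Lyapunov stable origin. Hern\'andez-Corbato \cite{HC} obtained a realization with $\Per(f)=\{0\}$ by non-invertible maps for all $m\geq2$.

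Multiplying the examples of \cite{RS} by $t\mapsto-t/2$ gives orientation-reversing examples for $m\geq4$, so the critical dimension for this class is $3$. There Hern\'andez-Corbato, Le Calvez and Ruiz del Portal \cite{HLR} found strong restrictions when $\{0\}$ is an isolated invariant set; for instance, $\ind(f,0)\leq1$. Graff and Top\'or \cite{GT} proved that no restrictions remain when this hypothesis is removed. In general their maps have periodic points accumulating at the origin, and they asked whether this can be avoided.

We show that it can, and within a much narrower class of maps. Every sequence obeying Dold's congruences is realized with $\Per(f)=\{0\}$ by a homeomorphism which \emph{preserves volume}, commutes with dilations, is bi-Lipschitz, and is a $C^\infty$ diffeomorphism off the origin (Theorem \ref{main}). Our second result is a finite-volume version: every such sequence occurs for an \emph{ergodic} volume-preserving homeomorphism of $S^m$ with only two periodic points (Theorem \ref{ergodic}). Both results hold for either orientation, and to our knowledge they are new in the orientation-preserving case as well.

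By \cite{SS}, the maps of Theorem \ref{main} cannot in general be $C^1$ at the origin. We find two more limits to their regularity in the orientation-reversing case in $\R^3$. Some sequences are not realized by any homogeneous map that is a real-analytic diffeomorphism off the origin (Theorem \ref{analytic}). Also, if the Lipschitz constants are close to $1$, then the first odd iterates follow the pattern known from the plane (Theorem \ref{isometric}).

\section{Indices of iterates of homogeneous maps}

For $k\geq1$, let $\reg_k(n)=k$ if $k\mid n$ and $\reg_k(n)=0$ otherwise. Let $\mu$ denote the M\"obius function.

\begin{definition}
A sequence of integers $(I_n)_{n\geq1}$ is a \emph{Dold sequence} if for every $k$
\begin{equation}\label{dold}
\sum_{n\mid k}\mu(k/n)I_n\equiv0\pmod k .
\end{equation}
Equivalently, $I_n=\sum_k a_k\reg_k(n)$ with integers $a_k$, called \emph{Dold's coefficients}. A map $f$ \emph{realizes} $(I_n)_n$ if $\ind(f^n,0)$ is defined and equal to $I_n$ for all $n$.
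\end{definition}

\begin{theorem}[\cite{Dold}]\label{doldthm}
If $f$ is continuous, $f(0)=0$ and $0$ is isolated in $\Fix(f^k)$, then the numbers $I_n=\ind(f^n,0)$, $n\mid k$, satisfy \eqref{dold}.
\end{theorem}

Throughout, $d=m-1\geq2$ and $S$ is the unit sphere of $\R^m$. For a homeomorphism $h$ of $S$ and a continuous function $\varphi\colon S\to\R$, we denote by $f=[h,\varphi]$ the homeomorphism
\[
f(rx)=re^{\varphi(x)}h(x),\qquad r\geq0,\ x\in S .
\]
These are exactly the \emph{homogeneous} homeomorphisms of $\R^m$, that is, those with $f(tz)=tf(z)$ for $t\geq0$. The map $f$ reverses orientation if and only if $h$ does. We have $f^n=[h^n,\varphi^{(n)}]$, where $\varphi^{(n)}=\sum_{j=0}^{n-1}\varphi\circ h^j$. Two homogeneous maps \emph{agree over} $Z\subset S$ if they coincide on the rays through $Z$.

\begin{definition}
A point $x\in\Fix(h^n)$ is \emph{neutral} if $\varphi^{(n)}(x)=0$.
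\end{definition}

Thus $\Fix(f^n)=\{0\}$ if and only if $h^n$ has no neutral fixed point. Maps of this form were used to realize index sequences in \cite{LRS,HLR,HC}. We need the following formula.

\begin{lemma}\label{formula}
If $h^n$ has no neutral fixed point, then
\[
\ind(f^n,0)=1-\ind\big(h^n,\{\varphi^{(n)}>0\}\big).
\]
\end{lemma}

\begin{proof}
We may take $n=1$. Put $V=\{\varphi>0\}$; the set $\Fix(h)\cap V$ is compact. The map $G(z)=\min(|z|,1)f(z)$ equals $f$ on $S$, so its index on the open unit ball is $\ind(f,0)$. The origin contributes $1$, because $|G(z)|=O(|z|^2)$. The other fixed points of $G$ in the ball are the points $e^{-\varphi(x)}x$ with $x\in\Fix(h)\cap V$. In the coordinates $(x,t)$, where $t=\log r$, the map $G$ is given near them by $(h(x),2t+\varphi(x))$, and this formula has no other fixed points in $V\times\R$. The homotopy $(h(x),2t+s\varphi(x))$, $s\in[0,1]$, has a compact set of fixed points in $V\times\R$. By the product formula, these points contribute $-\ind(h,V)$.
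\end{proof}

Given a Dold sequence $(I_n)_n$, we consider for each $n$ the condition
\begin{equation}\tag{$R_n$}
\Fix(f^n)=\{0\}\quad\text{and}\quad\ind(f^n,0)=I_n .
\end{equation}
For homogeneous $f$, it says that $\id-f^n$ does not vanish on $S$ and has degree $I_n$ there. Hence each condition $(R_n)$ persists under uniformly small changes of $h$ and $\varphi$.

\section{Volume-preserving homeomorphisms}

Our starting point is the following result.

\begin{theorem}[\cite{GT}]
For $m\geq3$, every Dold sequence is realized by an orientation-reversing homeomorphism of $\R^m$. If $a_k=0$ for all but finitely many odd $k$, it can be realized in $\R^3$ with the origin not accumulated by periodic points.
\end{theorem}

The problem that closes \cite{GT} asks whether the assumption on the odd coefficients can be dropped. Our main theorem contains a positive answer. The \emph{degree} of a homeomorphism is $1$ if it preserves orientation and $-1$ if it reverses it.

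\begin{theorem}\label{main}
Let $m\geq3$ and $\varepsilon\in\{-1,1\}$. Every Dold sequence is realized by a homeomorphism $f$ of $\R^m$ of degree $\varepsilon$ such that:
\begin{enumerate}
\item $\Per(f)=\{0\}$;
\item $f$ preserves Lebesgue measure;
\item $f$ is homogeneous and is a $C^\infty$ diffeomorphism of $\R^m\setminus\{0\}$;
\item $f$ and $f^{-1}$ are Lipschitz, with a constant depending only on $m$.
\end{enumerate}
\end{theorem}

Since $\R^m$ has infinite volume, property (2) does not imply any recurrence. If smoothness is given up, we can have finite volume and ergodicity.

\begin{theorem}\label{ergodic}
Let $m\geq3$ and $\varepsilon\in\{-1,1\}$. For every Dold sequence $(I_n)_n$ there is a homeomorphism $F$ of $S^m$ of degree $\varepsilon$ such that:
\begin{enumerate}
\item $F$ preserves volume and is ergodic with respect to it;
\item $\Per(F)$ consists of two fixed points $p$ and $p'$;
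\item $\ind(F^n,p)=I_n$ for all $n$.
\end{enumerate}
\end{theorem}

\begin{remark}
The proofs use several known ideas. As in \cite{HC}, we reserve one periodic orbit of each period $k$ in the space of directions and use it to adjust $a_k$. Degenerate periodic orbits near tangencies, and their splitting into arbitrarily many nondegenerate ones, are familiar from \cite{GTS,Kaloshin}. The mirror-image cancellation in Subsection \ref{model} imitates Wilson's plug \cite{Wilson}. The ergodic measure in Section \ref{secerg} is a limit of periodic orbits, in the manner of \cite{GIKN}.
\end{remark}

\section{Constructions needed in the proofs of Theorems \ref{main} and \ref{ergodic}}

For a diffeomorphism $h$ of $S$, let $J_h>0$ be the absolute value of its Jacobian. We work with two groups of homogeneous maps $[h,\varphi]$, where $h$ is a $C^\infty$ diffeomorphism and $\varphi$ is $C^\infty$:
\[
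\mathcal J=\{[h,\varphi]:\varphi=-\tfrac1m\log J_h\},\qquad
\mathcal V=\{[h,\varphi]:J_h\equiv1\}.
\]
The Jacobian of $[h,\varphi]$ at $rx$ has absolute value $e^{m\varphi(x)}J_h(x)$. Hence the elements of $\mathcal J$ preserve Lebesgue measure. We identify $\mathcal J$ with the diffeomorphism group of $S$, endowed with the $C^\infty$ topology. For maps in $\mathcal J$,
\begin{equation}\label{jac}
\varphi^{(n)}=-\tfrac1m\log J_{h^n}.
\end{equation}

\subsection{A diffeomorphism with periodic cubes of all periods}\label{model}

\begin{lemma}\label{base}
Let $\lambda\geq2$ and $\varepsilon\in\{-1,1\}$. There are a $C^\infty$ diffeomorphism $h_0$ of $S$ of degree $\varepsilon$ and smoothly embedded cubes $D_k\subset S$, $k\geq1$, with the following properties.
\begin{enumerate}
\item The sets $h_0^j(D_k)$, where $k\geq1$ and $0\leq j<k$, are pairwise disjoint.
\item In suitable coordinates $D_k=[-3,3]^d$, and $h_0^k$ equals $\diag(1,\dots,1,\varepsilon^k)$ on $D_k$.
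\item Let $O_k=\bigcup_jh_0^j(D_k)$, and let $Z_k$ be the closure of $\bigcup_{l>k}O_l$. Then $Z_k\cap O_k=\emptyset$. The only points of $Z_k$ of period at most $k$ are four fixed points, at which $J_{h_0}=(\lambda2^{1-d})^{\pm1}$.
\item There is a $C^\infty$ function $\varphi_*$, equal to $\pm1$ at these four points, with $\varphi_*^{(k)}=0$ on $D_k$ for every $k$.
\end{enumerate}
If $\lambda=2^{d-1}$, then $h_0$ can be taken volume-preserving.
\end{lemma}

\begin{proof}
Let $\Lambda=\diag(\lambda,\frac12,\dots,\frac12,\frac\varepsilon2)$ act on $\R^d$, and put
\[
Q=[-1,1]^d,\quad E=[-1,1]\times[\tfrac23,1]^{d-1},\quad
X=[\lambda-\tfrac12,\lambda]\times[-\tfrac12,\tfrac12]^{d-1}.
\]
Then $E\subset Q\setminus\Lambda Q$ and $X\subset\Lambda Q\setminus Q$. Take two copies $A$ and $B$ of $\R^d$. Orient $A$ in the standard way and $B$ by $\varepsilon$ times the standard orientation. With subscripts indicating the copy, consider the maps
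\[
Q_A\xrightarrow{\Lambda}(\Lambda Q)_A,\quad
X_A\xrightarrow{\id}X_B,\quad
(\Lambda Q)_B\xrightarrow{\Lambda^{-1}}Q_B,\quad
E_B\xrightarrow{\id}E_A .
\]
They have disjoint domains and disjoint images, and each multiplies the orientation by $\varepsilon$. For $n\geq1$ let
\[
E_n=\big(\lambda^{-n}[\lambda-\tfrac12,\lambda]\big)\times[\tfrac23,1]^{d-1}\subset E .
\]
We have $\Lambda^jE_n\subset Q$ for $0\leq j<n$, and $\Lambda^nE_n\subset X$. So the orbit of $(E_n)_A$ runs through $E_n,\Lambda E_n,\dots,\Lambda^nE_n$ in $A$, and then through the same sets in reverse order in $B$. It returns after $2n+2$ steps, and the return map is the identity. Set $D_{2n+2}=(E_n)_A$.

For odd periods we repeat this with new copies $A'$ and $B'$, adding a third copy $C'$ with the standard orientation. The last map is replaced by two maps
\[
E_{B'}\xrightarrow{\id}E_{C'}\xrightarrow{\tau}E_{A'},
\]
where $\tau=\id$ if $\varepsilon=1$, and $\tau$ is the reflection $x_d\mapsto\frac53-x_d$ if $\varepsilon=-1$. Then $D_{2n+3}=(E_n)_{A'}$ has period $2n+3$ and return map $\tau$. For $k=1,2,3$ we take $k$ cubes in further copies of $\R^d$ and permute them cyclically by $\diag(1,\dots,1,\varepsilon)$.

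Embed the cubes $[-2\lambda,2\lambda]^d$ of these finitely many copies disjointly in $S$, respecting the orientations and with one common constant Jacobian. Enlarge the domains of our affine maps slightly to smooth discs, keeping the domains disjoint and the images disjoint. Since $d\geq2$, the disc theorem \cite[Ch.~8, \S3]{Hirsch} extends these maps to a diffeomorphism $h_0$ of $S$ of degree $\varepsilon$. If $\lambda=2^{d-1}$, the affine maps preserve volume. In that case Moser's argument \cite{Moser}, applied with compact supports in the connected complement of slightly smaller discs, makes the extension volume-preserving.

The sets $\Lambda^jE_n$, $0\leq j\leq n$, are pairwise disjoint, because $|x_2|$ determines $j$ and $x_1$ determines $n-j$. This gives (1) and (2). As $n\to\infty$, they accumulate on
\[
\{0\}\cup\bigcup_{j\geq0}\Lambda^j\big(\{0\}\times[\tfrac23,1]^{d-1}\big)\cup
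\bigcup_{j\geq0}\Lambda^{-j}\big([\lambda-\tfrac12,\lambda]\times\{0\}\big).
\]
In $C'$ the limit set is $\{0\}\times[\frac23,1]^{d-1}$. All these limit points satisfy $x_1x_2=0$, so they lie in no $O_k$. The forward orbit of each of them converges to the origin of $A$, $B$, $A'$ or $B'$. This proves (3). For (4), let $\varphi_*$ be $1$ on the embedded cubes of $A$ and $A'$, $-1$ on those of $B$ and $B'$, and $0$ on the others.
\end{proof}

\subsection{Removal of neutral points}

\begin{lemma}\label{generic}
Let $f=[h,\varphi]$ belong to $\mathcal J$ or to $\mathcal V$. Let $N$ be a compact set of points of minimal period $k$ for $h$, and let $U\supset N$ be open. There are a neighborhood $V$ of $N$ and maps $[h',\varphi']$ in the same group, arbitrarily $C^\infty$-close to $f$, which agree with $f$ over $S\setminus U$ and for which $(h')^k$ has no neutral fixed point in $V$.
\end{lemma}

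\begin{proof}
For $x\in N$ choose a volume-preserving chart centered at $x$, and a ball $B\subset U$ around $x$ with $h^j(B)\cap B=\emptyset$ for $0<j<k$. In the given group, take a smooth family $g_w=[\Psi_w,\psi_w]$, defined for small $w=(w_0,w')\in\R\times\R^d$, such that $g_0=\id$, each $g_w$ agrees with $\id$ over $S\setminus B$, and near $x$
\[
\begin{array}{lll}
\Psi_w(z)=e^{w_0}z+w',&\psi_w(z)=-\frac dmw_0&\text{in the case of }\mathcal J,\\[2pt]
\Psi_w(z)=z+w',&\psi_w(z)=w_0&\text{in the case of }\mathcal V.
\end{array}
\]
Over $B$ we have $(f\circ g_w)^k=f^k\circ g_w$. So the neutral fixed points of this iterate near $x$ are the zeros of
\[
(z,w)\mapsto\big(h^k(\Psi_wz)-z,\ \varphi^{(k)}(\Psi_wz)+\psi_w(z)\big)\in\R^{d+1}.
\]
The derivative of this map with respect to $w$, at $w=0$, is invertible for $z=x$, and hence for $z$ in a compact neighborhood of $x$.

Cover $N$ by the interiors of finitely many such neighborhoods, and let $V$ be the union of these interiors. Compose $f$ with all the corresponding families, using independent parameters. For small parameters, the $d+1$ equations of a neutral fixed point in $V$ have maximal rank. The pairs (point, parameter) solving them therefore form a manifold whose dimension is one less than that of the parameter space. Its projection to the parameter space has measure zero, and any small parameter outside this projection will do.
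\end{proof}

\subsection{Realization of a single Dold's coefficient}

Fix a Dold sequence $(I_n)_n$. In this subsection and in Section \ref{secmain}, $f_0\in\mathcal J$ corresponds to the diffeomorphism $h_0$ of Lemma \ref{base} with $\lambda=2^d$. The four fixed points in Lemma \ref{base}(3) are then not neutral. Note that $Z_{k-1}=O_k\cup Z_k$.

\begin{lemma}\label{step}
Let $k\geq1$. Suppose that $f\in\mathcal J$ agrees with $f_0$ over $Z_{k-1}$ and satisfies $(R_n)$ for $n<k$. Then every neighborhood of $f$ in $\mathcal J$ contains a map which agrees with $f_0$ over $Z_k$ and satisfies $(R_n)$ for $n\leq k$.
\end{lemma}

\begin{proof}
Let $f=[h,\varphi]$. We make three successive perturbations $h_1,h_2,h_3$ of $h$, supported away from $Z_k$. They can be arbitrarily $C^\infty$-small, so the conditions $(R_n)$ with $n<k$ persist. In the coordinates of $D_k$ put $K=[-1,1]^d$, $K'=[-2,2]^d$ and $\sigma=\diag(1,\dots,1,\varepsilon^k)$. Let $e_1,\dots,e_d$ be the standard basis.

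\smallskip
\noindent\textbf{(I)} \emph{Separating $K$ from the other periodic points.}
Take a $C^\infty$-small function $\rho\geq0$, supported in $\inte D_k$, which vanishes on $K$ and is positive on $K'\setminus K$. Put $h_1=h\circ(\id+\rho e_1)$. On $D_k$ we have $h_1^k=\sigma\circ(\id+\rho e_1)$, and the first coordinate shows that
\begin{equation}\label{sep}
\Fix(h_1^k)\cap K'\subset K .
\end{equation}

\smallskip
\noindent\textbf{(II)} \emph{Orbits that miss $K'$.}
Let $N$ be the set of neutral fixed points of $h_1^k$ whose orbits miss $K'$. It is compact by \eqref{sep}. Its points have minimal period $k$, since $(R_n)$ holds for $n<k$. It is disjoint from $O'=\bigcup_{j=0}^{k-1}h_1^j(K')$, and also from $Z_k$, by Lemma \ref{base}(3). Apply Lemma \ref{generic} with $U=S\setminus(O'\cup Z_k)$ to obtain $h_2$. Then $h_2^k=h_1^k$ on $K'$.

If $h_2$ is close enough to $h_1$, every neutral fixed point of $h_2^k$ is close to a neutral fixed point of $h_1^k$. It is not in $V$, so it is close to a point whose $h_1$-orbit meets $K$, and thus its own orbit meets $K'$. Consequently the set
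\[
M=\{x\in\Fix(h_2^k):\text{the $h_2$-orbit of $x$ misses }K'\}
\]
contains no neutral point. By \eqref{sep}, $M$ is compact and open in $\Fix(h_2^k)$. Let $c$ be the index of $h_2^k$ at the part of $M$ where $J_{h_2^k}<1$.

\smallskip
\noindent\textbf{(III)} \emph{Orbits that meet $K'$.}
Let $q$ be any integer. Write $x=(u,y)$ with $y=(y_2,\dots,y_d)$. Choose a smooth function $\alpha$, equal to $1$ outside a compact subset of $\inte K$, such that $\alpha(\cdot,0)$ has exactly $2|q|$ zeros, with derivatives alternately $-1$ and $1$. Let $\chi\geq0$ be smooth, supported in $\inte K'$ and equal to $1$ on $K$. Put
\[
Y=\chi\cdot(\alpha,-b_2y_2,\dots,-b_dy_d),
\]
where the coefficients are chosen as follows.
\begin{itemize}
\item If $\sigma e_2=e_2$, take $b_i=1/d$ for $i>2$, and take $b_2=1/d$ if $q\geq0$ and $b_2=-1/d$ if $q<0$.
\item Otherwise $d=2$ and $\sigma$ is a reflection. Take $b_2=0$ if $q\geq0$, and $b_2=2\,\partial_u\alpha(u,0)$ if $q<0$.
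\end{itemize}
For small $\delta>0$ define
\[
h_3=h_2\circ(\id+\rho e_1)^{-1}\circ(\id+\rho e_1+\delta Y).
\]
This is $h_2$ composed with a diffeomorphism supported in $\inte K'$. So the fixed points of $h_3^k$ whose orbits miss $K'$ still form the set $M$, and $h_3^k=h_2^k$ near $M$. On $K'$ we have
\[
h_3^k=\sigma\circ(\id+\rho e_1+\delta Y).
\]
For a fixed point of this map, the first coordinate forces $x\in K$ and $\alpha(x)=0$. The remaining coordinates then force $y=0$.

At such a point let $s=\partial_u\alpha=\pm1$. The derivative of $h_3^k$ is triangular, with diagonal entries $1+\delta s$ and $1-\delta b_i$, the last one multiplied by $\varepsilon^k$. Hence the fixed point is nondegenerate, its index is
\[
-s\prod_{i\geq2,\ \sigma e_i=e_i}\sign b_i,
\]
and $J_{h_3^k}=1+\delta\big(s-\sum_ib_i\big)+O(\delta^2)$ there.

For small $\delta$, none of these points is neutral. In the first case $|\sum_i b_i|<1$, so the Jacobian is less than $1$ exactly when $s=-1$, and the index is then $\sign b_2$. In the second case the Jacobian is less than $1$ exactly when $s=-\sign q$, and the index is $-s$. In both cases the indices of the fixed points in $K'$ with Jacobian less than $1$ add up to $q$.

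These points lie on distinct orbits of minimal period $k$, and the index and the Jacobian of $h_3^k$ are constant along an orbit. By Lemma \ref{formula} and \eqref{jac}, the map $\tilde f\in\mathcal J$ corresponding to $h_3$ satisfies
\[
\Fix(\tilde f^k)=\{0\},\qquad\ind(\tilde f^k,0)=1-c-kq,
\]
where $c$ does not depend on $q$. Since $\ind(\tilde f^n,0)=I_n$ for $n<k$, Theorem \ref{doldthm} and \eqref{dold} give $1-c\equiv I_k\pmod k$. So we may choose $q=(1-c-I_k)/k$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secmain}

Fix a complete metric inducing the $C^\infty$ topology of $\mathcal J$. Let $\mathcal B_0$ be a closed ball around $f_0$ on which the $C^2$ norms of $h$ and $h^{-1}$ are bounded. It does not depend on $(I_n)_n$.

By Lemma \ref{step} and the openness of the conditions $(R_n)$, we can choose inductively maps $f_k\in\mathcal J$ and closed balls $\mathcal B_k\subset\mathcal B_{k-1}$, centered at $f_k$ and of positive radius at most $2^{-k}$, such that:
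\begin{itemize}
\item $f_k$ agrees with $f_0$ over $Z_k$;
\item every element of $\mathcal B_k$ satisfies $(R_n)$ for $n\leq k$.
\end{itemize}
The common point $f$ of these balls has degree $\varepsilon$ and satisfies all the conditions $(R_n)$. Thus it realizes $(I_n)_n$, and $\Per(f)=\{0\}$.

Properties (2) and (3) hold for every element of $\mathcal J$. The derivatives of $f$ and $f^{-1}$ are constant along rays, and on $S$ they are bounded in terms of $\mathcal B_0$. This gives (4). \qed

\section{Proof of Theorem \ref{ergodic}}\label{secerg}

We now take $\lambda=2^{d-1}$ in Lemma \ref{base} and put $f_0=[h_0,\varphi_*]\in\mathcal V$. The center $c_k$ of $D_k$ is a neutral point of minimal period $k$. Let $C_k\subset Z_k$ be the closure of the union of the orbits of the points $c_l$, $l>k$. It is compact and invariant. It is also countable: the limit points of these orbits are the four origins and the orbits of finitely many other points. The four origins are not neutral.

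In this section maps are compared in the uniform metric, that is, through the uniform distances of $h$, $h^{-1}$ and $\varphi$. This metric is complete on the space of all homogeneous homeomorphisms. We identify $\R^m\setminus\{0\}$ with the cylinder $S\times\R$ by $t=\log r$, so that $f(x,t)=(h(x),t+\varphi(x))$.

\subsection{Adjustment of indices}

\begin{lemma}\label{step2}
Suppose that $f=[h,\varphi]\in\mathcal V$ agrees with $f_0$ over $C_{k-1}$, has degree $\varepsilon$, and satisfies $(R_n)$ for $n<k$. Let $\Gamma$ be a periodic orbit of $h$ of minimal period greater than $k$. Then $f$ can be uniformly approximated by elements of $\mathcal V$ which agree with $f$ over $C_k\cup\Gamma$ and satisfy $(R_n)$ for $n\leq k$.
\end{lemma}

\begin{proof}
Take small closed balls $B\subset\inte B'$ around $c_k$, such that the sets $h^j(B')$, $0\leq j<k$, are pairwise disjoint and miss $C_k\cup\Gamma$. All the changes below are uniformly small if $B'$ is small. Since $\varphi^{(k)}(c_k)=0$, we can modify $\varphi$ in $B'$ so that $\varphi^{(k)}(z)=-\dist(z,c_k)^2$ on $B$.

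The neutral fixed points of $h^k$ whose orbits miss $B$ now form a compact set. We remove them as in step (II) of Lemma \ref{step}, by a perturbation supported away from $C_k\cup\Gamma\cup\bigcup_{j=0}^{k-1}h^j(B)$. So we may assume that every neutral fixed point of $h^k$ lies on the orbit of $c_k$.

Given $q\in\Z$, choose $|q|$ distinct points $z_i\in\inte B\setminus\{c_k\}$ with $h^{-k}(z_i)\in\inte B$. On a connected manifold of dimension at least $2$, a compactly supported volume-preserving diffeomorphism can send finitely many distinct points to any distinct points, with any derivatives of determinant $1$. Hence there is such a diffeomorphism $\Psi$, supported in $\inte B\setminus\{c_k\}$, for which $h^k\circ\Psi$ fixes each $z_i$ with derivative
\[
\diag\big(s2^{d-1},\tfrac12,\dots,\tfrac12,\tfrac12s\varepsilon^k\big),\qquad s=-\sign q .
\]
These fixed points are isolated and have index $\sign q$.

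The function $\varphi^{(k)}\circ\Psi$ is small on $B$ and negative on $B\setminus\{c_k\}$. So there is a uniformly small smooth function $\psi$, supported in $\inte B$, such that $\varphi^{(k)}\circ\Psi+\psi$ is positive at the points $z_i$ and negative at all other fixed points of $h^k\circ\Psi$ in $B$.

Put $\tilde f=f\circ[\Psi,\psi]$. Over $B$ we have $\tilde f^k=[h^k\circ\Psi,\varphi^{(k)}\circ\Psi+\psi]$, and nothing changes near the periodic orbits that miss $B$. By Lemma \ref{formula}, $\Fix(\tilde f^k)=\{0\}$ and $\ind(\tilde f^k,0)=1-c-kq$, with $c$ independent of $q$. As before, Theorem \ref{doldthm} lets us choose $q$ so that this index is $I_k$.
\end{proof}

\subsection{Closing of chains}

A \emph{$\delta$-chain} is a sequence of points $\xi_i\in S\times\R$ with $\dist(f(\xi_i),\xi_{i+1})<\delta$.

\begin{lemma}\label{closing}
Let $f=[h,\varphi]\in\mathcal V$ agree with $f_0$ over $C_{k-1}$.
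\begin{enumerate}
\item For every $\delta>0$, any two points of $S\times\R$ are joined by a $\delta$-chain.
\item For every uniform neighborhood $\mathcal U$ of $f$ there is $\delta>0$ with the following property. Every periodic $\delta$-chain $(x_i,t_i)_{i\in\Z/p}$ can be moved by an arbitrarily small amount so that the points $x_i$ are distinct and the chain is an orbit of a map in $\mathcal U\cap\mathcal V$ agreeing with $f$ over $C_{k-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $h$ preserves volume, every point of $S$ is chain recurrent. As $S$ is connected, any two of its points are joined by $\delta$-chains of $h$. Go from the first point to the line $\{c_k\}\times\R$, and from there to the line containing the second point. In between, follow the neutral orbit of $c_k$ many times, using the permitted errors to change $t$ by the required amount.

(2) Move the points $x_i$ so that they are distinct and lie outside the invariant set $C_{k-1}$. Join $h(x_i)$ to $x_{i+1}$ by a smooth path $\omega_i\colon[0,1]\to S$ of speed less than $\delta$. Since $d\geq2$ and $C_{k-1}$ is countable, general position allows us to assume that the paths miss $C_{k-1}$ and that $\omega_i(s)\neq\omega_j(s)$ for all $s$ and $i\neq j$.

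Fix a finite volume-preserving atlas of $S$, and compactly supported divergence-free vector fields $W_1,\dots,W_d$ on $\R^d$ with $W_l(0)=e_l$. For small $\delta$ each path lies in a chart. In that chart consider the time-dependent field
\[
\sum_l\dot\omega_i^{\,l}(s)\,W_l\big((z-\omega_i(s))/r\big).
\]
For small $r$, the supports of these fields are pairwise disjoint at each time $s$ and miss $C_{k-1}$. The time-one map $\Psi$ of their sum preserves volume and sends $h(x_i)$ to $x_{i+1}$. It moves points by at most a constant times $\delta$, and the constant does not depend on the chain.

Choose a smooth function $\psi$, vanishing on $C_{k-1}$, with $|\psi|\leq\delta$ and $\psi(h(x_i))=t_{i+1}-t_i-\varphi(x_i)$. Then $[\Psi,\psi]\circ f$ is the required map.
\end{proof}

\subsection{Construction of the map and of the measure}

Let the balls with centers $w_k$ and radii $r_k$, $k\geq1$, form a base of the topology of $S\times\R$. Put $p_0=r_0=1$, and let $\gamma_0$ be the fixed point $(c_1,0)$ of $f_0$. We construct maps $f_k\in\mathcal V$, integers $p_k>k$ with $p_{k-1}\mid p_k$, and periodic orbits $\gamma_k\colon\Z/p_k\to S\times\R$ of $f_k$. With
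\[
\eta_k=2^{-k-1}\min_{j<k}\min(r_j,1/p_j),
\]
we require that:
\begin{enumerate}
\item[(a)] $f_k$ agrees with $f_0$ over $C_k$ and satisfies $(R_n)$ for $n\leq k$;
\item[(b)] $\gamma_k$ passes within $r_k/2$ of $w_k$;
\item[(c)] $\dist(\gamma_k(i),\gamma_{k-1}(i))<\eta_k$ for all but at most $\eta_kp_k$ residues $i\in\Z/p_k$.
\end{enumerate}

Given $f_{k-1}$, Lemma \ref{closing}(1) provides a closed $\delta$-chain based at $\gamma_{k-1}(0)$ and passing through $w_k$. Run through it $p_{k-1}$ times, and then follow $\gamma_{k-1}$ a very large number of times. Lemma \ref{closing}(2) turns this periodic chain into an orbit $\gamma_k$ satisfying (b) and (c). Lemma \ref{step2}, with $\Gamma$ the projection of $\gamma_k$ to $S$, then gives $f_k$.

The map $f_k$ can be arbitrarily close to $f_{k-1}$. Using nested closed balls as in Section \ref{secmain}, now in the uniform metric, we arrange that the maps $f_k$ converge to a homogeneous homeomorphism $f$ of degree $\varepsilon$ which satisfies all the conditions $(R_n)$.

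Let $G=\varprojlim\Z/p_k$, with Haar measure $\nu$. The translation $g\mapsto g+1$ of $G$ is ergodic. Regard each $\gamma_k$ as a function on $G$. By (c) and the Borel--Cantelli lemma, these functions converge almost everywhere to a map $\gamma\colon G\to S\times\R$. Since $f_k\to f$ uniformly on the cylinder, $f(\gamma(g))=\gamma(g+1)$ almost everywhere. So $\gamma_*\nu$ is an ergodic $f$-invariant probability measure.

This measure has no atoms, since $f$ has no periodic points in the cylinder. For $k\geq1$ we have $\sum_{l>k}\eta_l\leq\frac14\min(r_k,1/p_k)$. By (b) and (c), the $k$-th ball therefore has measure at least $3/(4p_k)$, so the measure has full support.

Finally, extend $f$ to $S^m=\R^m\cup\{\infty\}$. Its periodic points are $0$ and $\infty$. By the theorem of Oxtoby and Ulam \cite{OU}, every non-atomic Borel probability measure of full support on $S^m$ is carried to the normalized volume by a homeomorphism $H$. Take $H$ for the measure $\gamma_*\nu$. Then $F=H\circ f\circ H^{-1}$ and $p=H(0)$ have the required properties. \qed

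\section{Restrictions in dimension three}

\subsection{Real-analytic maps}

\begin{theorem}\label{analytic}
There is a Dold sequence which is not realized by any orientation-reversing homogeneous homeomorphism of $\R^3$ that is a real-analytic diffeomorphism of $\R^3\setminus\{0\}$.
\end{theorem}

Such a map is of the form $f=[h,\varphi]$, where $h$ belongs to the set $\mathcal A$ of orientation-reversing real-analytic diffeomorphisms of $S^2$. If all its indices are defined, then $\Per(f)=\{0\}$ by homogeneity.

We first describe the odd iterates of $h\in\mathcal A$. Let $n$ be odd and $x\in\Fix(h^n)$. The eigenvalues of $Dh^n(x)$ are real and of opposite signs, so in a chart $\id-h^n$ has rank at least $1$ at $x$. After analytic changes of coordinates it has the form $(u,v)\mapsto(g(u,v),v)$. There are two possibilities.
\begin{enumerate}
\item[(i)] The function $g(\cdot,0)$ vanishes to a finite order $r$. Then $x$ is an isolated fixed point of index $0$ or $\pm1$. By the implicit function theorem and Rolle's theorem, $x$ has a neighborhood in which the $n$-th iterate of any map $C^\infty$-close to $h$ has at most $r$ fixed points.
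\item[(ii)] The set $\Fix(h^n)$ is an analytic arc near $x$.
\end{enumerate}

Call $h$ \emph{exceptional} if (ii) occurs for some odd $n$. The points of type (ii) then form a compact curve, so $\Fix(h^n)$ contains a circle $\Gamma$. Along $\Gamma$ one eigenvalue is $1$ and the other is negative. Hence $h^n$ interchanges the two discs bounded by $\Gamma$, and $\Fix(h^n)=\Gamma$. It follows that $h$ preserves $\Gamma$ and also interchanges the discs, so all points of odd period lie on $\Gamma$. The map $h|_\Gamma$ has odd order, so all its points have the same minimal period $b$. Thus, for odd $l$, the set $\Fix(h^l)$ equals $\Gamma$ if $b\mid l$ and is empty otherwise.

If $\Per(f)=\{0\}$, Lemma \ref{formula} now gives, for all odd $n$,
\begin{equation}\label{count}
\begin{cases}
\ind(f^n,0)=1&\text{if $h$ is exceptional},\\
|\ind(f^n,0)-1|\leq\#\Fix(h^n)<\infty&\text{otherwise}.
\end{cases}
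\end{equation}
In the first case we used that $\varphi^{(n)}$ has constant sign on $\Fix(h^n)$ and that the Lefschetz number of $h^n$ is $0$.

\begin{lemma}\label{compact}
Let $\mathcal K\subset\mathcal A$ be compact in the $C^\infty$ topology, and let $p\neq q$ be odd primes. There is an integer $B\geq0$ such that
\[
\min\big(|\ind(f^p,0)-1|,\,|\ind(f^q,0)-1|\big)\leq B
\]
for all $f=[h,\varphi]$ with $h\in\mathcal K$, $\Per(f)=\{0\}$ and $\ind(f,0)=1$.
\end{lemma}

\begin{proof}
Otherwise both quantities tend to infinity along a sequence $f_j=[h_j,\varphi_j]$ with $h_j\to h\in\mathcal K$. By \eqref{count}, for large $j$ the sets $\Fix(h_j^p)$ and $\Fix(h_j^q)$ are finite, and their cardinalities tend to infinity. By (i), both $\Fix(h^p)$ and $\Fix(h^q)$ contain points of type (ii). So $h$ is exceptional and $b$ divides both $p$ and $q$. Hence $\Fix(h)=\Fix(h^p)=\Gamma$.

We now use the factorization of Shub and Sullivan \cite{SS}. In a chart around $x\in\Gamma$,
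\[
h_j^p(z)-z=\sum_{i=0}^{p-1}\big(h_j^i(h_j(z))-h_j^i(z)\big)=M_j(z)\big(h_j(z)-z\big).
\]
The matrix $M_j(z)$ depends continuously on $z$, and for $z$ near $x$ and large $j$ it is close to $\sum_{i=0}^{p-1}Dh(x)^i$. If $\kappa$ is the negative eigenvalue of $Dh(x)$, this sum has determinant $p(1-\kappa^p)/(1-\kappa)>0$.

So for large $j$ the maps $h_j^p$ and $h_j$ have the same fixed points, with the same indices. At these points $\varphi_j^{(p)}=p\varphi_j$. Lemma \ref{formula} gives $\ind(f_j^p,0)=\ind(f_j,0)=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{analytic}]
Let $\mathcal K_j$ consist of those $h\in\mathcal A$ for which $J_h\geq1/j$ and, for every $r$, all partial derivatives of order $r$ of $z\mapsto h(z/|z|)$ are bounded on $S^2$ by $j^{r+1}r!$. Cauchy's estimates give $\mathcal A=\bigcup_j\mathcal K_j$. Each $\mathcal K_j$ is $C^\infty$-compact by the Arzel\`a--Ascoli theorem, since a limit of its elements is an analytic local diffeomorphism of $S^2$, hence a diffeomorphism.

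Choose pairwise distinct odd primes $p_1,q_1,p_2,q_2,\dots$, and let $B_j$ be given by Lemma \ref{compact} for $\mathcal K_j$, $p_j$, $q_j$. Put $a_1=1$ and $a_{p_j}=a_{q_j}=B_j+1$, and let all other Dold's coefficients be $0$. Then $I_1=1$, while $I_{p_j}-1$ and $I_{q_j}-1$ both exceed $B_j$. So for no $j$ is this sequence realized with $h\in\mathcal K_j$.
\end{proof}

\subsection{Maps with Lipschitz constants close to one}

The next theorem assumes neither homogeneity nor preservation of volume.

\begin{theorem}\label{isometric}
For every $N$ there is $L_N>1$ with the following property. Let $f$ be an orientation-reversing homeomorphism of $\R^3$ which is $L_N$-bi-Lipschitz near the fixed point $0$, and let $0$ be isolated in $\Fix(f^n)$ for all odd $n\leq N$. Then there are an odd number $b$ and an integer $a$ such that
\begin{equation}\label{planar}
\ind(f^n,0)=\reg_1(n)+a\reg_b(n)\qquad\text{for all odd }n\leq N .
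\end{equation}
\end{theorem}

The sequence $\reg_3$ violates \eqref{planar} for $N=3$. So for $m=3$ and $\varepsilon=-1$, the constant in Theorem \ref{main}(4) must exceed $L_3$.

\begin{proof}
Suppose that maps $f_j$, with constants tending to $1$, all violate the conclusion. After conjugating by dilations, we may assume that the bi-Lipschitz bound for $f_j$ holds on the ball of radius $j$, and that for odd $n\leq N$ the only fixed point of $f_j^n$ in this ball is $0$. Along a subsequence, $f_j$ converges locally uniformly to a linear isometry $A$ with eigenvalues $-1,e^{\pm i\theta}$.

For odd $n\leq N$ we have $\det(\id-A^n)=2|1-e^{in\theta}|^2$. If this is non-zero, then $\ind(f_j^n,0)=1$ for large $j$. So we may assume that $e^{i\theta}$ has odd order $b\leq N$. The maps $g_j=f_j^b$ then converge to a reflection $\sigma$ in a plane. We claim that for odd $l\leq N/b$ and large $j$,
\begin{equation}\label{angle}
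\big\langle g_j^l(x)-x,\ g_j(x)-x\big\rangle>0\qquad\text{for all }x\in S^2 .
\end{equation}

Suppose that \eqref{angle} fails along a subsequence, at points $x_j\to x$. Since $\sigma^l=\sigma$, passing to the limit gives $\sigma x=x$. So the numbers $\rho_j=|g_j(x_j)-x_j|>0$ tend to $0$. A subsequence of the rescaled maps
\[
G_j(y)=\big(g_j(x_j+\rho_jy)-x_j\big)/\rho_j
\]
converges locally uniformly to an orientation-reversing affine isometry $G$, with $|G(0)|=1$ and $\langle G^l(0),G(0)\rangle\leq0$.

The map $G_j$ has no fixed point in the ball of radius $1/(2\rho_j)$. Hence $G$ has no nondegenerate fixed point, and its linear part has the eigenvalue $1$. This linear part is therefore a reflection in a plane. Write $G(0)=v+w$, with $v$ in that plane and $w$ orthogonal to it. As $l$ is odd, $G^l(0)=lv+w$. Then $\langle G^l(0),G(0)\rangle=l|v|^2+|w|^2\geq1$, a contradiction. This proves the claim.

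By \eqref{angle}, the linear homotopy between $g_j$ and $g_j^l$ has no fixed points on $S^2$. So for large $j$ and odd $n\leq N$, the index $\ind(f_j^n,0)$ equals $\ind(f_j^b,0)$ if $b\mid n$, and equals $1$ otherwise. This is \eqref{planar} with $a=(\ind(f_j^b,0)-1)/b$, which is an integer by Theorem \ref{doldthm}. We have contradicted the choice of $f_j$.
\end{proof}

\section{Final remarks}

One feature of the orientation-preserving examples of \cite{RS} is missing from ours, namely Lyapunov stability. Homogeneous maps cannot provide it. If the origin is stable and $\Per(f)=\{0\}$, then $\varphi^{(n)}<0$ on $\Fix(h^n)$, so all indices equal $1$ by Lemma \ref{formula}. We leave the following question open.

\begin{problem}
Which Dold sequences are realized at a Lyapunov stable fixed point of an orientation-reversing homeomorphism of $\R^3$? In particular, must all odd iterates have index $1$?
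\end{problem}

\end{document}
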